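\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}

\allowdisplaybreaks

\begin{document}

\title{A Short Proof of Global Existence for a Complex Fluid Model in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F.~Lin and T.~Zhang on global small
$H^2$ solutions of a 3D incompressible fluid coupled to a transported
potential $\phi$ close to $x_3$. In the energy we replace $\partial_3^3\phi$
by $\partial_3^3\phi/(\partial_3\phi)^3$. The one term that obstructs the
energy method then cancels identically. An algebraic identity for the elastic
force removes the pressure from the argument, and the remaining terms are
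covered by a single Sobolev product inequality.
\end{abstract}

\section{Introduction.}
We study the Cauchy problem
\begin{equation}\label{phi}
\left\{
\begin{array}{l}
\partial_t\phi+v\cdot\nabla\phi=0,\qquad (t,x)\in\R^+\times\R^3,\\
\partial_tv+v\cdot\nabla v-\Delta v+\nabla p=-\dv[\nabla\phi\otimes\nabla\phi],\\
\dv v=0,\qquad (\phi,v)|_{t=0}=(\phi_0,v_0),
\end{array}
\right.
\end{equation}
for a viscous fluid with velocity $v$ and pressure $p$ which carries a scalar
potential $\phi$. We are interested in solutions near the steady state
$(\phi,v)=(x_3,0)$. With $\phi=x_3+\psi$ and $e_3=(0,0,1)$, the problem becomes
\begin{equation}\label{psi}
\left\{
\begin{array}{l}
\partial_t\psi+v\cdot\nabla\psi+v_3=0,\\
\partial_tv+v\cdot\nabla v-\Delta v+\nabla p+\Delta\psi\,e_3+\nabla\partial_3\psi
=-\dv[\nabla\psi\otimes\nabla\psi],\\
\dv v=0,\qquad (\psi,v)|_{t=0}=(\psi_0,v_0).
\end{array}
\right.
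\end{equation}
We write $v_h=(v_1,v_2)$ and $\nabla_h=(\partial_1,\partial_2)$, and similarly
$\dv_h$ and $\Delta_h$.

The planar version of \eqref{phi} is the viscous, non-resistive MHD system.
Its small solutions near a constant magnetic field were constructed in
\cite{LXZ,RWXZ,Zhang}, and for data that are only small in $H^2(\R^2)$ in
\cite{DPZ}. For the 3D MHD system, see \cite{XZ,AZ}.

Global small solutions of \eqref{phi} itself were first obtained by F.~Lin and
P.~Zhang \cite{LPZ}, who proved $v_3\in L^1(\R^+;\mathrm{Lip})$ by anisotropic
Littlewood--Paley analysis. F.~Lin and T.~Zhang \cite{LTZ} then found an energy
proof, the simplest one that we know of, and established the theorem below.
Our purpose is to give a shorter proof of the same statement.

\begin{thm}[{\cite[Theorem 1.1]{LTZ}}]\label{main}
There are constants $c_0,C>0$ with the following property. Let
$\nabla\psi_0,v_0\in H^2(\R^3)$, $\dv v_0=0$, and
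\[
B_0:=\|\nabla\psi_0\|_{H^2}+\|v_0\|_{H^2}\le c_0 .
\]
Then \eqref{psi} has a unique global solution $(\psi,v,\nabla p)$ with
\begin{gather*}
(\nabla\psi,v,\nabla p)\in C([0,\infty);H^2\times H^2\times H^1),\\
(\nabla_h\nabla\psi,\nabla v)\in L^2([0,\infty);H^1\times H^2).
\end{gather*}
For every $T>0$ it satisfies
\begin{gather}
\|v\|_{L^\infty_TH^2}^2+\|\nabla\psi\|_{L^\infty_TH^2}^2
+\|\nabla v\|_{L^2_TH^2}^2+\|\nabla_h\nabla\psi\|_{L^2_TH^1}^2\le CB_0^2,
\label{bound}\\
\|\nabla p\|_{L^\infty_TH^1}\le CB_0 .\label{pbound}
\end{gather}
\end{thm}

The difficulty is that only horizontal derivatives of $\psi$ are dissipated.
The $H^2$ energy estimate produces the term
\begin{equation}\label{bad}
\int_{\R^3}\partial_3v_3\,(\partial_3^3\psi)^2\,dx,
\end{equation}
in which just one factor is known to be square integrable in time. Our proof
rests on two observations.
\begin{description}
\item[(1)] Put $a=\partial_3\phi=1+\partial_3\psi$ and
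$D_t=\partial_t+v\cdot\nabla$. Vertical stretching acts on $a$ and on
$\partial_3^3\psi$ at rates in the ratio $1:3$:
\[
D_ta=-(\partial_3v_3)\,a+\cdots,\qquad
D_t\partial_3^3\psi=-3(\partial_3v_3)\,\partial_3^3\psi+\cdots .
\]
So it does not act on $a^{-3}\partial_3^3\psi$. If this quotient is used in
the energy, \eqref{bad} never appears (Lemma \ref{key}).
\item[(2)] Up to a gradient, the elastic stress term equals
$aw+\Delta\psi\,(\nabla_h\psi,0)$, where
$w=(-\nabla_h\partial_3\psi,\Delta_h\psi)$ is divergence free. Every term here
contains a horizontal derivative of $\psi$. Thus the whole nonlinearity of the
momentum equation is bounded in one line, and testing with $w$ gives the
dissipation of $\psi$ without involving the pressure (Lemmas \ref{force} and
\ref{velocity}).
\end{description}
The outcome is a Lyapunov functional. We need neither the anisotropic
$L^4$-in-time interpolation inequalities of \cite{LTZ}, nor its repeated
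integrations by parts in time, nor its estimates of the nonlocal pressure
terms.

Several ingredients do come from \cite{LTZ}: the choice of norms, the cross
term $(v_3|\Delta\psi)_{H^1}$ (a device going back to \cite{MN}), the use of
$\partial_3v_3=-\dv_hv_h$ to trade vertical derivatives for horizontal ones,
and the idea that \eqref{bad} should be attacked through the transport
equation. In \cite{LTZ} that equation is substituted into \eqref{bad} twice;
see also \cite{Zhang,Zhu} for such substitutions. The resulting boundary terms
correspond to the first Taylor terms of our weight
$a^{-6}=1-6\partial_3\psi+21(\partial_3\psi)^2-\cdots$. Cancelling a bad term
by an integrating factor or a weight is a classical idea, see \cite{Lax} and
\cite{Alinhac}, but we have not seen this weight used for \eqref{phi}.

Section \ref{S2} contains the \textit{a priori} estimates, and Section
\ref{S3} the proof of Theorem \ref{main}. The routine local theory, which is
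quoted as standard in \cite{LTZ}, is proved in the Appendix for completeness.

\medskip
\textbf{Notation.} The norm and inner product of $L^2(\R^3)$ are $\|\cdot\|$
and $(\cdot|\cdot)$. The tensor of all derivatives of order $k$ is
$\nabla^kf$, and $(f|g)_{H^k}=\sum_{j\le k}(\nabla^jf|\nabla^jg)$. We write
$L^q_TX=L^q(0,T;X)$, $C_TX=C([0,T];X)$ and
$[\partial^\alpha,u]f=\partial^\alpha(uf)-u\,\partial^\alpha f$. The Leray
projection is $\mathbb P$. The letter $C$ and the symbol $O(\cdot)$ refer to
absolute constants. A \emph{strong solution} on $[0,T]$ is a solution of
\eqref{psi} with $\nabla\psi,v\in C_TH^2$, $\nabla v\in L^2_TH^2$ and
$\nabla p\in C_TH^1$. Its energy and dissipation norms at time $t$ are defined by
\[
\E^2=\|v\|_{H^2}^2+\|\nabla\psi\|_{H^2}^2,\qquad
\D^2=\|\nabla v\|_{H^2}^2+\|\nabla_h\nabla\psi\|_{H^1}^2 .
\]

\section{\textit{A priori} estimates}\label{S2}
We start with the product inequality.

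\begin{lem}\label{product}
Let $f\in H^2$, $g\in H^k$ and $|\beta|+|\gamma|\le k\le2$. Then
$\|f\|_{L^\infty}\le C\|\nabla f\|_{H^1}$ and
\begin{equation}\label{P}
\|\partial^\beta f\,\partial^\gamma g\|\le C\|\nabla f\|_{H^1}\|g\|_{H^k}.
\end{equation}
Consequently, for $u\in H^3$ and $|\alpha|\le3$,
\begin{equation}\label{P2}
\|fg\|_{H^k}\le C\|\nabla f\|_{H^1}\|g\|_{H^k},\qquad
\|[\partial^\alpha,u]f\|\le C\|\nabla u\|_{H^2}\|\nabla f\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
By Sobolev's inequality,
$\|f\|_{L^\infty}\le C\|f\|_{W^{1,6}}\le C\|\nabla f\|_{H^1}$. For
$|\beta|=0,1,2$, apply H\"older's inequality with exponents $(\infty,2)$,
$(3,6)$, $(2,\infty)$ respectively. This gives \eqref{P}, and \eqref{P2}
follows from Leibniz's rule.
\end{proof}

In the rest of this section, $(\psi,v,\nabla p)$ is a strong solution on
$[0,T]$ with $\E\le\delta_0$. The constant $\delta_0\in(0,1]$ is fixed so that
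this forces
\[
\tfrac12\le a=1+\partial_3\psi\le\tfrac32 .
\]
No further smoothness is needed for the computations below. Indeed, the
equations give $\partial_tv\in L^2_TH^1$ and $\partial_t\psi\in C_TH^2$.
Moreover $v$ is bounded and $\nabla v\in L^1_TL^\infty$, so the flow of $v$ is
a bi-Lipschitz, measure preserving change of variables that turns $D_t$ into
$\partial_t$. Hence $D_t$ obeys the product and chain rules, and
\begin{equation}\label{transport}
\frac12\frac d{dt}\|h\|^2=(D_th|h)\qquad
\text{if } h\in C_TL^2 \text{ and } D_th\in L^1_TL^2 .
\end{equation}

Define
\[
w=\Delta\psi\,e_3-\nabla a=(-\nabla_h\partial_3\psi,\ \Delta_h\psi).
\]
Then $\dv w=0$, and $\|w\|_{H^1}=\|\nabla_h\nabla\psi\|_{H^1}$ by Plancherel's
theorem.

\begin{lem}\label{force}
With $q=p+\frac12|\nabla\phi|^2+\frac12a^2$, the momentum equation reads
\begin{equation}\label{mom}
\partial_tv-\Delta v+w+\nabla q=G,\qquad\text{where}\quad \|G\|_{H^1}\le C\E\D .
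\end{equation}
\end{lem}

\begin{proof}
Since $\nabla\phi=ae_3+(\nabla_h\psi,0)$ and
$a\Delta\psi\,e_3=aw+\frac12\nabla a^2$, we have
\[
\dv[\nabla\phi\otimes\nabla\phi]-\tfrac12\nabla|\nabla\phi|^2
=\Delta\psi\,\nabla\phi
=aw+\Delta\psi\,(\nabla_h\psi,0)+\tfrac12\nabla a^2 .
\]
Thus $G=-v\cdot\nabla v-(\partial_3\psi)w-\Delta\psi\,(\nabla_h\psi,0)$. Apply
\eqref{P2} with $k=1$ to these three terms, taking $f=v$, $\partial_3\psi$ and
$\nabla_h\psi$ respectively.
\end{proof}

We now test the momentum equation with three divergence free fields.

\begin{lem}\label{velocity}
There is an absolute constant $C_1$ such that
\begin{align}
\frac12\frac d{dt}\big(\|v\|^2+\|\nabla\psi\|^2\big)+\|\nabla v\|^2&=0,
\label{low}\\
\frac12\frac d{dt}\|\nabla^2v\|^2+\|\nabla^3v\|^2
&=(\nabla^3v_3|\nabla^3\psi)+O(\E\D^2),\label{high}\\
\frac d{dt}(v|w)_{H^1}+\frac12\|\nabla_h\nabla\psi\|_{H^1}^2
&\le C_1\|\nabla v\|_{H^2}^2+C\E\D^2 .\label{cross}
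\end{align}
\end{lem}

\begin{proof}
Testing the momentum equation in \eqref{phi} with $v$ gives \eqref{low},
because
\[
(\Delta\psi\,\nabla\phi|v)=-(\Delta\psi|\partial_t\psi)
=\frac12\frac d{dt}\|\nabla\psi\|^2 .
\]
Pairing the gradient of \eqref{mom} with $-\nabla\Delta v$ gives \eqref{high},
because
\[
(\nabla w|\nabla\Delta v)=(\nabla\Delta\psi|\nabla\Delta v_3)
=(\nabla^3\psi|\nabla^3v_3),\qquad
|(\nabla G|\nabla\Delta v)|\le C\E\D^2 .
\]
Finally, $(v|w)_{H^1}=(v_3|\Delta\psi)_{H^1}=-(\nabla v_3|\nabla\psi)_{H^1}$.
Testing \eqref{mom} with $w$ in $H^1$ therefore yields
\[
\frac d{dt}(v|w)_{H^1}+\|w\|_{H^1}^2
=(\Delta v+G|w)_{H^1}-(\nabla v_3|\nabla\partial_t\psi)_{H^1}.
\]
By \eqref{P2},
$\|\nabla\partial_t\psi\|_{H^1}=\|\nabla(v_3+v\cdot\nabla\psi)\|_{H^1}
\le C\|\nabla v\|_{H^1}$. Young's inequality now gives \eqref{cross}.
\end{proof}

The next lemma is the main step. In $\|\nabla^3\psi\|^2$ we replace the single
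term $\|\partial_3^3\psi\|^2$ by $\|a^{-3}\partial_3^3\psi\|^2$; that is, we set
\[
N=\sum_{(i,j,k)\ne(3,3,3)}\|\partial_i\partial_j\partial_k\psi\|^2
+\|a^{-3}\partial_3^3\psi\|^2 .
\]

\begin{lem}\label{key}
We have
\begin{equation}\label{N}
\frac12\frac{dN}{dt}=-(\nabla^3v_3|\nabla^3\psi)+O(\E\D^2).
\end{equation}
\end{lem}

\begin{proof}
Let $|\alpha|=3$ and $\partial^\alpha\ne\partial_3^3$. Then
$\|\partial^\alpha\psi\|\le\D$ and
$D_t\partial^\alpha\psi=-\partial^\alpha v_3-[\partial^\alpha,v]\cdot\nabla\psi$.
By \eqref{transport} and \eqref{P2},
\[
\frac12\frac d{dt}\|\partial^\alpha\psi\|^2
=-(\partial^\alpha v_3|\partial^\alpha\psi)+O(\E\D^2).
\]

It remains to treat the weighted term. Let primes denote $\partial_3$.
Differentiating $\partial_t\psi+v_h\cdot\nabla_h\psi+v_3a=0$ once and three
times in $x_3$, we find
\begin{align*}
D_ta&=-v_3'a-r_1, & r_1&=v_h'\cdot\nabla_h\psi,\\
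D_t\psi'''&=-3v_3'\psi'''-3v_3''a'-v_3'''a-r_3, &
r_3&=[\partial_3^3,v_h]\cdot\nabla_h\psi .
\end{align*}
Lemma \ref{product} gives $\|r_1\|_{L^\infty}+\|r_3\|\le C\D^2$. In the
derivative of the quotient, the two terms containing $v_3'$ cancel:
\[
D_t(a^{-3}\psi''')=-a^{-2}v_3'''-3a^{-3}a'v_3''
+\big(3a^{-4}r_1\psi'''-a^{-3}r_3\big).
\]
The bracket is $O(\D^2)$ in $L^2$. Put $m=a^{-5}-1$, so that
$m'=-5a^{-6}a'$. Then \eqref{transport} gives
\begin{equation}\label{vert}
\frac12\frac d{dt}\|a^{-3}\psi'''\|^2
=-(v_3'''|\psi''')-(m\,v_3'''|\psi''')+\frac35(m'v_3''|\psi''')+O(\E\D^2).
\end{equation}

We claim that the two terms containing $m$ are $O(\E\D^2)$. Note that
$|m|\le C|\psi'|$ and $\partial_im=-5a^{-6}\partial_i\psi'$. Multiplication by
$a^{-6}$ is bounded on $H^1$, since
$\|a^{-6}\|_{L^\infty}+\|\nabla a^{-6}\|_{L^3}\le C$. Hence $m\in H^2$ and
\[
\|\nabla m\|_{H^1}\le C\E,\qquad \|\nabla_hm\|_{H^1}\le C\D .
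\]
As $v_3'=-\dv_hv_h$, both terms are multiples of $(b\,\dv_hu|\psi''')$, with
$(b,u)=(m,v_h'')$ or $(b,u)=(m',v_h')$. Integrating by parts once horizontally
and once vertically,
\[
(b\,\dv_hu|\psi''')=\big((bu)'\big|\nabla_h\psi''\big)-(u\cdot\nabla_hb|\psi''').
\]
In both cases \eqref{P} gives
\begin{align*}
\|(bu)'\|&\le C\|\nabla m\|_{H^1}\|v_h'\|_{H^2}\le C\E\D,\\
\|u\cdot\nabla_hb\|&\le C\|\nabla v_h'\|_{H^1}\|\nabla_hm\|_{H^1}\le C\D^2 .
\end{align*}
Since $\|\nabla_h\psi''\|\le\D$ and $\|\psi'''\|\le\E$, the claim follows.
Adding \eqref{vert} to the identities for the other third derivatives proves
\eqref{N}.
\end{proof}

\begin{lem}\label{apriori}
There are absolute constants $\delta\in(0,\delta_0]$ and $C_0\ge1$ such that,
if $\E\le\delta$ on $[0,T]$, then
\begin{equation}\label{closed}
\E(t)^2+\int_0^t\D^2\,ds\le C_0^2\,\E(0)^2,\qquad 0\le t\le T .
\end{equation}
\end{lem}

\begin{proof}
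Set
\[
L=\|v\|^2+\|\nabla\psi\|^2+\|\nabla^2v\|^2+N+2\varepsilon(v|w)_{H^1}.
\]
The weight $a^{-3}$ is bounded above and below, $|(v|w)_{H^1}|\le\E^2$, and
$\|\nabla f\|^2\le\|f\|\,\|\nabla^2f\|$. We can therefore fix
$\varepsilon\in(0,\frac23]$ with $\varepsilon C_1\le\frac13$ and
$C^{-1}\E^2\le L\le C\E^2$.

Add \eqref{low}, \eqref{high}, \eqref{N} and $\varepsilon$ times
\eqref{cross}. The terms $(\nabla^3v_3|\nabla^3\psi)$ cancel. Since
$\|\nabla v\|^2+\|\nabla^3v\|^2\ge\frac23\|\nabla v\|_{H^2}^2$, we obtain
\[
\frac{dL}{dt}+\varepsilon\D^2\le C_2\,\E\D^2
\]
with an absolute constant $C_2$. Take
$\delta=\min\{\delta_0,\varepsilon/(2C_2)\}$. Then
$\frac{dL}{dt}+\frac\varepsilon2\D^2\le0$, and \eqref{closed} follows by
integration.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}
We use the following local result, proved in the Appendix.

\begin{thm}\label{local}
For every $K>0$ there is $T_0>0$ such that \eqref{psi} has a strong solution on
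$[0,T_0]$ whenever $\dv v_0=0$ and
$\|\nabla\psi_0\|_{H^2}+\|v_0\|_{H^2}\le K$. Two strong solutions with the
same data agree on their common interval of existence.
\end{thm}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $c_0=\delta/(2C_0)$, and let $[0,T^*)$ be the maximal interval of existence
of the strong solution. The function $\E$ is continuous and
$\E(0)\le B_0\le\delta/2$. If $\E\le\delta$ on $[0,T]$, then Lemma
\ref{apriori} gives $\E\le C_0B_0\le\delta/2$ there. So $\E$ never reaches
$\delta$, and \eqref{closed} holds on $[0,T^*)$. Theorem \ref{local} can then
be applied at any time before $T^*$ with the same $T_0$, whence $T^*=\infty$.
Now \eqref{closed} gives \eqref{bound} and the stated integrability in time.

Applying $I-\mathbb P$ to the momentum equation, we get
\begin{equation}\label{pressure}
\nabla p=-(I-\mathbb P)\dv\big[v\otimes v+\nabla\phi\otimes\nabla\phi-e_3\otimes e_3\big].
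\end{equation}
Since $H^2$ is an algebra, $\|\nabla p\|_{H^1}\le C(\E+\E^2)\le CB_0$, which is
\eqref{pbound}. Uniqueness is part of Theorem \ref{local}.
\hfill$\square$

\section*{Appendix}
\noindent\textbf{Proof of Theorem \ref{local}.}
Let $T\le1$, and put $\|u\|_{k,T}=\|u\|_{L^\infty_TH^k}+\|\nabla u\|_{L^2_TH^k}$.
We use two standard linear facts.
\begin{description}
\item[(H)] Let $k\in\{0,2\}$, $v_0\in H^k$ and $F\in L^2_TH^k$. The solution of
$\partial_tv-\Delta v=-\mathbb P\dv F$, $v(0)=v_0$, belongs to $C_TH^k$, and
$\|v\|_{k,T}\le C_*(\|v_0\|_{H^k}+\|F\|_{L^2_TH^k})$ with $C_*$ absolute. This
is the energy estimate for the heat equation.
\item[(T)] Let $u\in L^2_TH^3$, $h_0\in H^3$ and $f\in L^1_TH^3$. Then
$\partial_th+u\cdot\nabla h=f$, $h(0)=h_0$, has a unique solution in $C_TH^3$
\cite[Theorem 3.19]{BCD}.
\end{description}
Let $\mathcal B$ be the set of divergence free $u$ with $\|u\|_{2,T}\le M$. By
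weak lower semicontinuity, it is complete for the distance $\|\cdot\|_{0,T}$.
Below, $C_M$ depends only on $M$ and $K$.

Given $u\in\mathcal B$, solve $\partial_t\psi+u\cdot\nabla\psi+u_3=0$ with
$\psi(0)=\psi_0$. To do so, apply (T) to $h=\psi-\bar\psi$, where $\bar\psi$ is
a fixed mollification of $\psi_0$; note that $\psi_0-\bar\psi\in H^3$ and
$\nabla\bar\psi\in H^3$. Then $\nabla\psi\in C_TH^2$. By \eqref{transport}
(for the field $u$) and \eqref{P2},
\[
\frac d{dt}\|\nabla\psi\|_{H^2}\le C\|\nabla u\|_{H^2}\big(1+\|\nabla\psi\|_{H^2}\big),
\]
so $\|\nabla\psi\|_{L^\infty_TH^2}\le C_M$. Let $\Phi(u)$ be the solution given
by (H) for
\[
F=u\otimes u+\nabla\phi\otimes\nabla\phi-e_3\otimes e_3,\qquad \phi=x_3+\psi .
\]
Since $\|F\|_{L^\infty_TH^2}\le C_M$, we have
$\|\Phi(u)\|_{2,T}\le C_*K+C_M\sqrt T$.

For a second field $\tilde u\in\mathcal B$, the difference
$\theta=\psi-\tilde\psi$ vanishes at $t=0$ and solves
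$\partial_t\theta+u\cdot\nabla\theta=-(u-\tilde u)\cdot\nabla\tilde\phi$. Hence
\[
\frac d{dt}\|\nabla\theta\|\le C\|\nabla u\|_{H^2}\|\nabla\theta\|
+C_M\|u-\tilde u\|_{H^1}.
\]
By Gronwall's lemma, $\|\nabla\theta\|_{L^\infty_TL^2}$, and with it
$\|F-\tilde F\|_{L^\infty_TL^2}$, is at most $C_M\|u-\tilde u\|_{0,T}$. Then
(H) gives
\[
\|\Phi(u)-\Phi(\tilde u)\|_{0,T}\le C_M\sqrt T\,\|u-\tilde u\|_{0,T}.
\]

For $M=C_*K+1$ and $T=T_0(K)$ small, $\Phi$ is thus a contraction of
$\mathcal B$. Its fixed point $v$ lies in $C_TH^2$ by (H). Together with the
corresponding $\psi$, and with $\nabla p\in C_TH^1$ defined by
\eqref{pressure}, it is a strong solution.

Conversely, the velocity of any strong solution is a fixed point of $\Phi$ once
$M$ is large enough. The last inequality, applied on successive short
intervals, therefore gives uniqueness.
\hfill$\square$

\end{document}
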